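\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.7,centering]{geometry}
\usepackage{amssymb}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\Cpol}{C_{\mathrm{pol}}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[prop]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Densities for dissipative SPDEs]{An elementary proof of
existence and regularity of the density for semilinear dissipative
parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

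\begin{abstract}
  We give a short proof of the theorem of Marinelli, Nualart and
  Quer-Sardanyons on the density of the solution, at a fixed point in
  time and space, to a stochastic heat equation with additive noise and
  monotone drift of polynomial growth. The Malliavin calculus is
  replaced by a change of variable in a single Gaussian coordinate. The
  argument also gives one more derivative: if the drift is of class
  $C^m$, $m \geq 1$, with polynomially bounded derivatives, then the
  density belongs to $C_b^{m-1}$. The covariance of the noise need not
  preserve positivity.
\end{abstract}

\subjclass[2020]{60H15, 60G15}

\keywords{Stochastic partial differential equation, regularity of
  densities, Gaussian conditioning.}


\maketitle

%-----------------------------------------------------

\section{Introduction}
Let $u$ be the mild solution to the stochastic heat equation
\begin{equation}     \label{eq:1}
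  du(t) - \Delta u(t)\,dt + f(u(t))\,dt = \eta u(t)\,dt + B\,dW(t),
  \qquad u(0)=u_0,
\end{equation}
with Dirichlet boundary conditions on a bounded domain
$\co \subset \erre^d$. Here $f$ is an increasing real function of
polynomial growth, $\eta>0$, and the noise is obtained by applying a
bounded operator $B$ to a cylindrical Wiener process $W$ on $L^2(\co)$
(the assumptions are listed in Section \ref{sec:wp}). Under a
non-degeneracy condition on the noise, Marinelli, Nualart and
Quer-Sardanyons \cite[Thm.~5.1]{MNQ} proved that $u(t,x)$ has a density
if $f \in \Cpol^1(\erre)$, and that the density is of class $C^{m-2}$ if
$f \in \Cpol^m(\erre)$, $m \geq 2$.

The aim of this note is to prove their theorem by calculus in one real
variable. We truncate the drift at level $n$, single out one standard
Gaussian variable $\xi$, built from the noise on a short interval
$[t-\delta,t]$, and freeze the rest of the noise. If $\delta$ is of the
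order of a suitable negative power of $n$, the solution at $(t,x)$ is an
increasing $C^m$ diffeomorphism of $\xi$, whatever the frozen part may
be. This gives a formula for its distribution function. The formula
shows that the densities at levels $n$ and $n+1$ differ by a summable
amount in $C_b^{m-1}$, hence that $u(t,x)$ has a density in this space.

Existence and regularity are thus obtained at once. The proof in
\cite{MNQ} goes through Yosida approximations and their mollifications,
comparison estimates for random evolution operators, bounds on iterated
Malliavin derivatives, negative moments of the Malliavin matrix, and the
criteria of Bouleau--Hirsch and Malliavin. None of these is needed here.
Starting from the same classical well-posedness result, we only use
basic properties of the heat kernel and of Wiener integrals, the
contraction principle, and the inverse function theorem.

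Absolute continuity for parabolic SPDEs with non-Lipschitz drift was
studied by Pardoux and Zhang \cite{PZ} in one space dimension. More
recently, equations with multiplicative noise have been treated by
Marinelli and Quer-Sardanyons \cite{MQ} on bounded domains (see also
\cite{Mar} for estimates on the first Malliavin derivative), and by
Salins and Tindel \cite{ST} on $\erre^d$. These works rely on the
Malliavin calculus, and their density results concern existence. For the
higher regularity of the density in the setting of \eqref{eq:1} we know
of no earlier proof other than that of \cite{MNQ}.

Each ingredient of our argument has precedents. Studying a Gaussian
functional along parallel lines is the fibering method of Davydov and
Lifshits \cite{DL}, and conditional distribution functions are used in
the same way in simulation (see e.g. \cite{LPB}). That the noise
dominates the drift on a short final interval is the basis of the
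non-degeneracy estimates in \cite{MNQ,NQ}. It also underlies the method
of \cite{FP,DR,Rom}, which avoids the Malliavin calculus and is designed
for rough coefficients. Truncation of the drift is used in \cite{MQ},
and differentiability of a deterministic solution map in \cite{ST}.
Finally, balancing the blow-up of approximate densities against the
speed of approximation is the principle of Bally and Caramellino
\cite{BC}. What we add is the choice of a Gaussian direction tied to the
level of truncation. This makes non-degeneracy a deterministic fact, and
lets us compare consecutive levels directly, with no interpolation
theorem.

Section \ref{sec:wp} fixes the setting, and Section \ref{sec:pw} rewrites
\eqref{eq:1} as an integral equation forced by a Gaussian field. Section
\ref{sec:aux} contains two deterministic lemmas on such equations. The
main result, Theorem \ref{thm:main}, is stated and proved in Section
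\ref{sec:main}.

\subsection*{Notation}
The symbol $\lesssim$ denotes inequality up to a multiplicative
constant, whose dependence on parameters may be indicated by subscripts.
The spaces $\Cpol^k(\erre)$ and $C_b^k(\erre)$ consist of the $C^k$
functions whose derivatives of order $0,\ldots,k$ are polynomially
bounded and bounded, respectively. The norm and the inner product of
$L^2:=L^2(\co)$ are $\|\cdot\|_2$ and $\ip{\cdot}{\cdot}$, and $\cN$ is
the standard normal distribution function.

%-----------------------------------------------------

\section{Setting and well-posedness}
\label{sec:wp}
Let $S(s):=e^{s\Delta}$ be the Dirichlet heat semigroup on $\co$, and
$G_s(y,y')$ its kernel. We recall (see e.g. \cite{Gri}) that $G$ is
continuous on $]0,\infty[\, \times \co^2$ and symmetric in $(y,y')$, that
\[
0 \leq G_s \leq (4\pi s)^{-d/2}, \qquad
\int_\co G_s(y,y')\,dy' \leq 1, \qquad
S(\tau)G_s(y,\cdot) = G_{s+\tau}(y,\cdot),
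\]
and that $[S(\varepsilon)\phi](y) \to \phi(y)$ as $\varepsilon \to 0$
whenever $y \in \co$ and $\phi$ is bounded and continuous on $\co$.

The assumptions are those of \cite{MNQ}. The initial datum
$u_0 \in C(\overline{\co})$ is deterministic, $f \in \Cpol^1(\erre)$ is
increasing, $B:L^2 \to L^2$ is linear and bounded, $T>0$ is fixed, and
the following condition holds.
\begin{hyp}     \label{hyp:sc}
  The stochastic convolution $Z(s):=\int_0^s S(s-\tau)B\,dW(\tau)$ is
  well defined in $L^2$, and
  $\E\sup_{s \leq T}\|Z(s)\|^q_{C(\overline{\co})}<\infty$ for every
  $q \geq 1$.
\end{hyp}
Set $F(z):=\eta z - f(z)$. It is classical (see \cite[Thm.~7.13]{DZ} and
\cite[Prop.~6.2.2]{Cer}) that \eqref{eq:1} has a unique mild solution
with values in $C(\overline{\co})$, that is, a measurable adapted process
$u$ such that, for every $s \leq T$, almost surely,
\begin{equation}     \label{eq:mild}
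  u(s) = S(s)u_0 + \int_0^s S(s-\tau)F(u(\tau))\,d\tau + Z(s),
\end{equation}
and that
\begin{equation}     \label{eq:mom}
  \E\sup_{s \leq T}\|u(s)\|^q_{C(\overline{\co})} < \infty
  \qquad \forall q \geq 1.
\end{equation}
This is the solution that appears in the statement of
\cite[Thm.~5.1]{MNQ}. The monotonicity of $f$ will not be used again.

The strength of the noise is measured by the function
\[
g(y,s) := \int_0^s \|B^*G_\tau(y,\cdot)\|_2^2\,d\tau,
\qquad y \in \co,\ s \geq 0.
\]
In \cite{MNQ} the integrand is written as
$\|G_\tau(y,\cdot)\|^2_{L^2_Q}$, with $Q=BB^*$.

%-----------------------------------------------------

\section{A pointwise expression for the SPDE \eqref{eq:1}}
\label{sec:pw}
From now on $(t,x) \in \,]0,T] \times \co$ is fixed. Let $\cX$ be the
Banach space of bounded Borel functions on $\co_t:=[0,t] \times \co$,
with the supremum norm $\|\cdot\|$, and define $K:\cX \to \cX$ by
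\[
Kv(s,y) := \int_0^s\!\!\int_\co G_{s-\tau}(y,y')v(\tau,y')\,dy'\,d\tau.
\]
Discarding a null set, we may assume that all paths of $u$ belong to
$\cX$. We define the jointly measurable random field $w$ by the identity
\begin{equation}     \label{eq:w}
  u = w + KF(u).
\end{equation}
Its paths belong to $\cX$, and are continuous in the space variable by
dominated convergence. By \eqref{eq:mom} and the polynomial growth of
$F$,
\[
A := \sup_{(s,y) \in \co_t} \big(\E|w(s,y)|^2\big)^{1/2} < \infty.
\]
The following representation of $w$ is standard
(cf. \cite[Prop.~3.1]{MNQ}). We prove it because it is needed at every
point, and not just almost everywhere.
\begin{prop}     \label{prop:w}
  For every $(s,y) \in \co_t$ one has $g(y,s) \leq A^2$ and, almost
  surely,
  \begin{equation}     \label{eq:wiener}
    w(s,y) = [S(s)u_0](y)
    + \int_0^s \ip{B^*G_{s-\tau}(y,\cdot)}{dW(\tau)}.
  \end{equation}
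\end{prop}
\begin{proof}
  We may assume $s>0$. Set $h(\tau):=B^*G_\tau(y,\cdot)$. By
  \eqref{eq:mild}, $w(s)=S(s)u_0+Z(s)$ in $L^2$. Taking the inner product
  with $G_\varepsilon(y,\cdot)$ gives
  \[
  [S(\varepsilon)w(s)](y) = [S(s+\varepsilon)u_0](y)
  + \int_0^s \ip{h(s-\tau+\varepsilon)}{dW(\tau)}.
  \]
  The left-hand side has variance at most $A^2$ by Minkowski's
  inequality, so
  $\int_\varepsilon^{s+\varepsilon}\|h\|_2^2\,d\tau \leq A^2$ for all
  $\varepsilon>0$. Hence $g(y,s) \leq A^2$, and $h$ is square integrable
  on bounded intervals. As $\varepsilon \to 0$, the left-hand side tends
  to $w(s,y)$. The stochastic integral tends to the one in
  \eqref{eq:wiener} in mean square, by continuity of translations.
\end{proof}

%-----------------------------------------------------

\section{Auxiliary results}
\label{sec:aux}
This section is deterministic. We fix an integer $m \geq 1$, a compactly
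supported function $\varphi \in C^m(\erre)$, and a number $L>0$ such that
$|\varphi^{(j)}| \leq L$ for $1 \leq j \leq m$.

\subsection{The solution map}
\begin{lemma}     \label{lm:map}
  For every $v \in \cX$ the equation $U = v + K\varphi(U)$ has a unique
  solution $U=\Gamma(v)$ in $\cX$, which is the limit of the Picard
  iterates started at $v$. The map $\Gamma:\cX \to \cX$ is of class
  $C^m$. For each $s \leq t$, the restriction of $\Gamma(v)$ to
  $[0,s] \times \co$ depends only on the restriction of $v$ to this set.
\end{lemma}
\begin{proof}
  For the equivalent norm $\sup_{(s,y)} e^{-2Ls}|v(s,y)|$, the operator
  $K$ has norm at most $1/(2L)$. Hence $U \mapsto K\varphi(U)$ has
  Lipschitz constant at most $1/2$, and the contraction principle gives
  the first claim. This map is of class $C^m$, because
  $\varphi,\ldots,\varphi^{(m)}$ are bounded and uniformly continuous,
  and its differential has norm at most $1/2$. Therefore
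  $\Gamma=(I-K\varphi)^{-1}$ is of class $C^m$ by the inverse function
  theorem. The last claim holds for each Picard iterate, hence in the
  limit.
\end{proof}

\subsection{Perturbations on a short time interval}
The next lemma is the core of the proof. Its estimates are uniform with
respect to the forcing term $v$.
\begin{lemma}     \label{lm:line}
  Let $\delta \in \,]0,t]$, $\sigma>0$ and $a \in \cX$ satisfy
  \begin{equation}     \label{eq:a}
    \|a\| \leq A, \qquad a=0 \text{ on } [0,t-\delta] \times \co,
    \qquad a(t,x)=\sigma,
  \end{equation}
  and assume that $4AL\delta \leq \sigma$. Given $v \in \cX$, set
  \[
  U(r) := \Gamma(v+ra), \qquad \Phi(r) := [U(r)](t,x),
  \qquad r \in \erre.
  \]
  Then the following assertions hold:
  \begin{itemize}
  \item[(i)] $\|U'(r)\| \leq 2A$ and $\Phi'(r) \geq \sigma/2$ for all
    $r$, so that $\Phi$ is an increasing $C^m$ diffeomorphism of $\erre$;
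  \item[(ii)] its inverse $\Psi$ satisfies, for $1 \leq k \leq m$ and
    $z \in \erre$,
    \[
    \big|(\cN \circ \Psi)^{(k)}(z)\big|
    \lesssim_{A,m} \sigma^{-2m} e^{-|\Psi(z)|}.
    \]
  \end{itemize}
\end{lemma}
\begin{proof}
  Since $\sigma \leq A$, we have $L\delta \leq 1/4$. By Lemma
  \ref{lm:map}, $U$ is of class $C^m$, and $U(r)$ does not depend on $r$
  on $[0,t-\delta] \times \co$. The derivatives of $\varphi(U)$ with
  respect to $r$ thus vanish on this set, whence
  \begin{equation}     \label{eq:short}
    \big\|K\partial_r^k\varphi(U)\big\|
    \leq \delta\,\big\|\partial_r^k\varphi(U)\big\|,
    \qquad 1 \leq k \leq m.
  \end{equation}

  (i) Differentiating $U=v+ra+K\varphi(U)$ and using \eqref{eq:short}, we
  get $\|U'-a\| \leq L\delta\|U'\|$. This gives first $\|U'\| \leq 2A$,
  and then $|\Phi'-\sigma| \leq 2AL\delta \leq \sigma/2$.

  (ii) Let us show by induction that $\|U^{(k)}\| \lesssim_{A,m} 1$ for
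  $1 \leq k \leq m$. For $k \geq 2$ one has
  $U^{(k)}=K\partial_r^k\varphi(U)$. By the chain rule,
  $\partial_r^k\varphi(U)$ is the sum of $\varphi'(U)U^{(k)}$ and of a
  number, depending only on $k$, of terms
  \[
  \varphi^{(j)}(U)\,U^{(k_1)} \cdots U^{(k_j)},
  \qquad 2 \leq j \leq k, \quad 1 \leq k_i < k.
  \]
  Hence \eqref{eq:short} and the induction hypothesis yield
  $\|U^{(k)}\| \leq L\delta\,(\|U^{(k)}\|+N)$ with $N=N(A,m)$. As
  $L\delta \leq 1/4$, the induction is complete. In particular
  $|\Phi^{(k)}| \lesssim_{A,m} 1$.

  Under the change of variable $z=\Phi(r)$, the operator $d/dz$ becomes
  $\Phi'(r)^{-1}\,d/dr$. Applying it $k$ times to $\cN(r)$, we find
  \[
  (\cN \circ \Psi)^{(k)}(z) =
  \frac{P_k\big(r,\Phi'(r),\ldots,\Phi^{(k)}(r)\big)}{\Phi'(r)^{2k-1}}
  \,e^{-r^2/2}, \qquad r=\Psi(z),
  \]
  where $P_k$ is a polynomial depending only on $k$. The claim follows,
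  because $\Phi' \geq \sigma/2$, $\sigma \leq A$, and
  $|r|^j e^{-r^2/2} \lesssim_j e^{-|r|}$ for every $j \geq 0$.
\end{proof}

%-----------------------------------------------------

\section{Existence and regularity of the density}
\label{sec:main}
We can now state the main result.
\begin{thm}     \label{thm:main}
  In the setting of Section \ref{sec:wp}, let $f \in \Cpol^m(\erre)$ for
  an integer $m \geq 1$, and let $(t,x) \in \,]0,T] \times \co$. Assume
  that, for some $\gamma \in \,]0,2[$ and $c>0$,
  \begin{equation}     \label{eq:lower}
    g(x,\delta) \geq c\,\delta^\gamma
    \qquad \forall \delta \in \,]0,1[.
  \end{equation}
  Then the law of $u(t,x)$ has a density with respect to Lebesgue
  measure, and this density belongs to $C_b^{m-1}(\erre)$.
\end{thm}

\begin{rmk}
  Condition \eqref{eq:lower} is the non-degeneracy assumption of
  \cite[Thm.~5.1]{MNQ}, required here only at the point $x$. Part (a) of
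  that theorem (absolute continuity) follows from the case $m=1$, and
  part (b) (a density of class $C^{m-2}$) from the case $m \geq 2$. The
  proof given there also uses that $Q=BB^*$ is positivity preserving
  (see \cite[Props.~5.5 and~5.7]{MNQ}), which we do not assume.
\end{rmk}

\begin{example}
  Let $\co=\,]0,\pi[$, $e_1(y)=(2/\pi)^{1/2}\sin y$,
  $Q\phi=\phi-\frac12\ip{\phi}{e_1}e_1$ and $B=Q^{1/2}$. The process $Z$
  differs from the stochastic convolution of space-time white noise only
  by a constant factor in the first Fourier mode, so Hypothesis
  \ref{hyp:sc} holds. Moreover,
  $\|B^*G_s(x,\cdot)\|_2^2 \geq \frac12 e^{-2s}e_1(x)^2$, which gives
  \eqref{eq:lower} with $\gamma=1$. The theorem therefore applies,
  although $Q1_{]0,1[}$ is negative on $]1,\pi[$.
\end{example}

\subsection{Decomposition of the noise}
We first split off the Gaussian coordinate in which the change of
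variable will be made.
\begin{lemma}     \label{lm:split}
  Let $\delta \in \,]0,t]$ be such that $\sigma:=g(x,\delta)^{1/2}>0$.
  Then
  \[
  w = Y + \xi a,
  \]
  where $a \in \cX$ is deterministic and satisfies \eqref{eq:a}, and
  $\xi$ is a standard Gaussian variable, independent of the
  $\sigma$-algebra $\cG$ generated by the null sets and the variables
  $Y(s,y)$, $(s,y) \in \co_t$.
\end{lemma}
\begin{proof}
  Set
  \[
  \xi := \frac1\sigma \int_{t-\delta}^t
  \ip{B^*G_{t-\tau}(x,\cdot)}{dW(\tau)}, \qquad
  a(s,y) := \E\,\xi w(s,y), \qquad Y := w - \xi a.
  \]
  The function $a$ is Borel by Fubini's theorem, and $\|a\| \leq A$ by
  the Cauchy--Schwarz inequality. The other two conditions in
  \eqref{eq:a} follow from \eqref{eq:wiener} and the It\^o isometry.
  Finally, $\xi$ and the variables $Y(s,y)$ are jointly Gaussian and
  $\E\,\xi Y(s,y)=0$, which gives independence.
\end{proof}

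\subsection{Analysis of the truncated equations}
Let $\chi$ be a smooth compactly supported function equal to $1$ on
$[-1,1]$. For integers $n \geq 1$ set $F_n(z):=\chi(z/n)F(z)$, and let
$\Gamma_n$ be the map of Lemma \ref{lm:map} for $\varphi=F_n$. By
\eqref{eq:w} and uniqueness,
\begin{equation}     \label{eq:loc}
  \Gamma_n(w) = u \qquad \text{on } \{\|u\| \leq n\}.
\end{equation}
Let $H_n$ be the distribution function of $[\Gamma_n(w)](t,x)$.
\begin{prop}     \label{prop:H}
  Under the assumptions of Theorem \ref{thm:main}, each $H_n$ belongs to
  $C_b^m(\erre)$ and, for $1 \leq k \leq m$,
  \[
  \sum_{n \geq 1}\, \sup_{z \in \erre}
  \big|H_{n+1}^{(k)}(z) - H_n^{(k)}(z)\big| < \infty.
  \]
\end{prop}
\begin{proof}
  All implicit constants are deterministic and independent of $n$ and
  $z$.

  \smallskip\noindent
  \textsl{Step 1: choice of the time interval.} Since
  $F \in \Cpol^m(\erre)$, Leibniz' rule provides $N,p \geq 1$ such that
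  the derivatives of order $1,\ldots,m$ of both $F_n$ and $F_{n+1}$ are
  bounded by $L_n:=Nn^p$. Fix $\varepsilon \in \,]0,t \wedge 1[$ with
  $4AN\varepsilon^{1-\gamma/2} \leq c^{1/2}$, as we may because
  $\gamma<2$, and set
  \[
  \kappa := \frac{2p}{2-\gamma}, \qquad
  \delta_n := \varepsilon n^{-\kappa}, \qquad
  \sigma_n := g(x,\delta_n)^{1/2}.
  \]
  Then \eqref{eq:lower} gives
  \begin{equation}     \label{eq:scale}
    4AL_n\delta_n = 4AN\varepsilon^{1-\gamma/2}\delta_n^{\gamma/2}
    \leq \sigma_n, \qquad \sigma_n^{-1} \lesssim n^\kappa.
  \end{equation}

  \smallskip\noindent
  \textsl{Step 2: a formula for $H_n$ and $H_{n+1}$.} Fix $n$ and write
  $w=Y+\xi a$ as in Lemma \ref{lm:split}, with $\delta=\delta_n$. We use
  this same decomposition for both $j=n$ and $j=n+1$. By
  \eqref{eq:scale}, Lemma \ref{lm:line} applies pathwise with $v=Y$ and
  $\varphi=F_j$. Let $U_j$, $\Phi_j$, $\Psi_j$ be the resulting random
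  functions, so that $[\Gamma_j(w)](t,x)=\Phi_j(\xi)$.

  For fixed $r$, the Picard iterates converging to $U_j(r)$ are jointly
  measurable fields whose values are $\cG$-measurable. Indeed, $K$
  preserves this property for bounded fields: by Fubini's theorem, the
  values of the image are orthogonal in $L^2(\Omega)$ to
  $L^2(\Omega,\cG,\P)^\perp$. Hence $\Phi_j(r)$ is $\cG$-measurable, and
  so is $\Psi_j(z)$, because $\{\Psi_j(z) \geq r\}=\{\Phi_j(r) \leq z\}$.
  As $\xi$ is independent of $\cG$, we obtain
  \begin{equation}     \label{eq:cdf}
    H_j(z) = \P\big(\xi \leq \Psi_j(z)\big) = \E\,\cN(\Psi_j(z)).
  \end{equation}
  By Lemma \ref{lm:line}(ii) and \eqref{eq:scale},
  \begin{equation}     \label{eq:der}
    \big|(\cN \circ \Psi_j)^{(k)}(z)\big|
    \lesssim n^{2m\kappa} e^{-|\Psi_j(z)|} \leq n^{2m\kappa},
    \qquad 1 \leq k \leq m.
  \end{equation}
  By dominated convergence, $H_j \in C_b^m(\erre)$ and \eqref{eq:cdf} can
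  be differentiated $m$ times under the expectation.

  \smallskip\noindent
  \textsl{Step 3: comparison of the two levels.} Set $R:=n/(6A)$ and
  \[
  \Omega_n := \big\{\|u\| \leq n/3,\ |\xi| \leq R\big\}.
  \]
  By \eqref{eq:mom} and Markov's inequality,
  $\P(\Omega_n^c) \lesssim_q n^{-q}$ for every $q \geq 1$. On $\Omega_n$
  one has $U_n(\xi)=u$ by \eqref{eq:loc}, so Lemma \ref{lm:line}(i)
  yields
  \[
  \|U_n(r)\| \leq \|u\| + 2A|r-\xi| \leq n
  \qquad \text{for } |r| \leq R.
  \]
  Since $F_n=F_{n+1}$ on $[-n,n]$, uniqueness implies that
  $U_n=U_{n+1}$, hence $\Phi_n=\Phi_{n+1}$, on $[-R,R]$. Therefore, on
  $\Omega_n$, the functions $\Psi_n$ and $\Psi_{n+1}$ coincide on the
  open interval $\Phi_n(]-R,R[)$, and both have modulus at least $R$
  outside it. Using the first bound in \eqref{eq:der} outside this
  interval, and the second one on $\Omega_n^c$, we arrive at
  \[
  \big|H_{n+1}^{(k)}(z) - H_n^{(k)}(z)\big|
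  \lesssim n^{2m\kappa}\big(e^{-n/(6A)} + \P(\Omega_n^c)\big).
  \]
  The right-hand side is summable, as one sees by taking
  $q=2m\kappa+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:H}, the densities $H_n'$ converge in
$C_b^{m-1}(\erre)$ to a function $\varrho$. By \eqref{eq:loc},
\[
\big|H_n(z) - \P(u(t,x) \leq z)\big| \leq \P(\|u\|>n) \to 0
\qquad \text{as } n \to \infty.
\]
Hence, for all $z_1<z_2$,
\[
\P\big(z_1 < u(t,x) \leq z_2\big)
= \lim_{n \to \infty} \int_{z_1}^{z_2} H_n'(z)\,dz
= \int_{z_1}^{z_2} \varrho(z)\,dz,
\]
so $\varrho$ is a density of $u(t,x)$. \qed

%-----------------------------------------------------

\end{document}
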